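\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Sig}{\mathbf{\Sigma}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
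\newtheorem{dfn}[thm]{Definition}

\title{A Short Proof of the Fine-grained Complexity Bound\\ for Iteratively Solving Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A few large singular values can ruin the condition number of a linear system without making it hard to solve. Derezi\'nski, LeJeune, Needell and Rebrova made this precise: an $n\times n$ system can be solved to relative residual $\epsilon$ in time $\tilde O(\kappa_\ell\cdot n^2\log1/\epsilon)$ for any $\ell=O(n^{0.729})$, where $\kappa_\ell=\sigma_\ell/\sigma_n$. For positive definite systems, $\kappa_\ell$ improves to $\sqrt{\kappa_\ell}$.

We give a short proof of both statements. We sample one list of rows, halve it repeatedly, and combine the resulting levels by a quadratic formula from multigrid. This produces a single fixed preconditioner for ordinary conjugate gradient, so there are no inexact inner solves to analyze. The only probabilistic tools are Hoeffding's inequality and the matrix Chernoff bound.
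\end{abstract}

\section{Introduction}\label{s:intro}

Many computations in statistics and machine learning reduce to a dense linear system $\A\x=\bb$ whose matrix has some very large singular values on top of a much flatter remainder. Kernel methods and regularized regression are typical sources. The classical solvers make limited use of this shape. A direct method takes $O(n^\omega)$ time regardless of the spectrum, where $\omega$ is the exponent of matrix multiplication. Conjugate gradient (CG) does adapt to large outliers \cite{AL86}, but it pays for each of them with an iteration costing $O(n^2)$.

Derezi\'nski, LeJeune, Needell and Rebrova \cite{DLNR24} showed that up to $n^{0.729}$ outliers can be handled at essentially no cost. Their proof studies accelerated Sketch-and-Project. It couples a sparse sketch with a determinantal point process, applies a Gaussian universality theorem, and then carries inexact projections through Nesterov's scheme. Later work found other routes to bounds of this kind \cite{DNRY25,DS26}, but these too run an accelerated iteration around an approximate inner solver.

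In this paper, we prove the theorem with no approximate inner solver. The argument rests on one sampling estimate and on the fact that $x(10-x)/9$ maps the interval $[1,9]$ into $[1,3]$.

\subsection{Main results}

Let $\sigma_1\geq\dots\geq\sigma_n>0$ be the singular values of $\A$. For $1\le\ell<n$, we use the spectral tail condition number and its averaged version, both as in \cite{DLNR24}:
\begin{align*}
\kappa_\ell=\frac{\sigma_\ell}{\sigma_n},\qquad
\bar\kappa_\ell=\Big(\frac1{n-\ell}\sum_{i>\ell}\frac{\sigma_i^2}{\sigma_n^2}\Big)^{1/2},
\qquad\text{so that}\qquad 1\le\bar\kappa_\ell\le\kappa_\ell.
\end{align*}
Our first result contains Theorem 1 of \cite{DLNR24}.

\begin{thm}\label{t:main}
There is a randomized algorithm that, given an invertible $\A\in\R^{n\times n}$, $\bb\in\R^n$, $1\le\ell<n$ and $\epsilon\in(0,1/2]$, returns $\tilde\x$ with $\|\A\tilde\x-\bb\|\le\epsilon\|\bb\|$. With probability at least $1-1/n$, its running time is
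\begin{align*}
\tilde O\big(\bar\kappa_\ell\cdot n^2\log1/\epsilon+n\ell^{\omega-1}\big).
\end{align*}
In particular, the time is $\tilde O\big(\frac{\sigma_\ell}{\sigma_n}\cdot n^2\log1/\epsilon\big)$ for any $\ell=O(n^{\frac1{\omega-1}})$, a range that includes $\ell=O(n^{0.729})$.
\end{thm}

The algorithm is told nothing about the spectrum. Moreover, $\tilde O$ hides only powers of $\log n$, so the bound has no dependence on $\sigma_1,\dots,\sigma_\ell$, not even a logarithmic one.

\smallskip\noindent
\textbf{Positive definite systems.} The same preconditioner also yields Theorem 2 of \cite{DLNR24}.

\begin{thm}\label{t:psd}
If $\A$ is symmetric positive definite, then Theorem \ref{t:main} holds with running time
\begin{align*}
\tilde O\big(\sqrt{\bar\kappa_\ell}\cdot n^2\log1/\epsilon+n\ell^{\omega-1}\big).
\end{align*}
In particular, the time is $\tilde O\big(\sqrt{\sigma_\ell/\sigma_n}\cdot n^2\log1/\epsilon\big)$ for any $\ell=O(n^{\frac1{\omega-1}})$.
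\end{thm}

We reach these running times with a different algorithm from that of \cite{DLNR24}. We do not reprove their convergence rates for the Sketch-and-Project iteration itself, nor their lower bound.

\subsection{Main technical contributions}

Our goal is a fast approximate inverse of $\A^\top\A+\lambda\I$, with $\lambda\approx\bar\kappa_\ell^2\sigma_n^2$. Preconditioning by it brings the condition number of $\A^\top\A$ down to about $\bar\kappa_\ell^2$, and CG does the rest. We mix the rows of $\A$ by a randomized Hadamard transform, draw about $n$ of them uniformly, and let $\K_s$ be $\lambda\I$ plus the Gram matrix of the first $s$ draws. The largest $\K_s$ approximates our target, while $\K_k$ for $k=\tilde O(\ell)$ is cheap to invert exactly. A direct application of matrix Chernoff (Lemma \ref{l:sampling}) gives
\begin{align*}
\K_s\preceq\K_{2s}\preceq3\K_s\qquad\text{for }s=k,2k,4k,\dots
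\end{align*}
Passing from a small sketch to the full matrix through such a chain is the strategy of Derezi\'nski and Sidford \cite{DS26}. Our simplification lies in how the chain is used.

\smallskip\noindent
\textbf{Technical contribution 1:} \emph{A formula in place of nested solvers.}
We define
\begin{align}
\N_k=\K_k^{-1},\qquad \N_{2s}=\tfrac19\big(10\,\N_s-\N_s\K_{2s}\N_s\big).\label{eq:recursion}
\end{align}
Moving up one level loses a factor of $3$ in approximation quality, and the quadratic in \eqref{eq:recursion} wins it back (Lemma \ref{l:recursion}). The formula calls the level below twice, but that level has half as many rows, so every level costs $O(n^2)$ in total. The outcome is a fixed symmetric matrix, to which the textbook analysis of CG applies.

\smallskip\noindent
\textbf{Technical contribution 2:} \emph{One preconditioner for both theorems.}
For positive definite $\A$, we multiply the system by $\A+\sqrt\lambda\,\I$ instead of by $\A^\top$. Relative to $\A^2+\lambda\I$, the resulting matrix $\A^2+\sqrt\lambda\,\A$ has condition number about $\bar\kappa_\ell$ instead of $\bar\kappa_\ell^2$. Theorem \ref{t:psd} then needs no further construction.

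\section{Related work}\label{s:related}

We first compare with other proofs of similar bounds, and then identify the sources of our tools.

\smallskip\noindent
\textbf{Kaczmarz-type solvers.}
Derezi\'nski and Yang \cite{DY24} obtained time $\tilde O(n^2+n\ell^{\omega-1})$ when $\kappa_\ell=O(1)$, and \cite{DLNR24} added acceleration to get the linear dependence on $\kappa_\ell$. The Kaczmarz++ method \cite{DNRY25} simplifies this approach by regularizing the projections, which allows uniform sampling and gives a bound in terms of $\bar\kappa_\ell$. Its analysis still estimates two matrix moments of a random projection and tracks momentum under inexact steps. Neither task arises here.

\smallskip\noindent
\textbf{Multilevel sketching.}
Derezi\'nski, Musco and Yang \cite{DMY25} used a constant number of levels of sketched preconditioning to get $\tilde O(n^{2.065}+\ell^\omega)$ when $\kappa_\ell=O(1)$. The work closest to ours is \cite{DS26}, whose warm-up regression solver is the simplest previous route to Theorem \ref{t:main} that we know. It builds a chain of regularized sketches from sparse subspace embeddings and traverses it by recursive calls to accelerated gradient descent, each of which must tolerate the errors of the calls below. Positive definite systems are treated there by a separate, more involved recursion.

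We keep the chain, and the use of the Woodbury identity at its end. However, our levels are prefixes of one uniform sample, the recursive solvers and their accuracy parameters are replaced by \eqref{eq:recursion}, and the second recursion disappears. The results of \cite{DS26} are stronger than ours: they have $\ell^\omega$ in place of $n\ell^{\omega-1}$, and allow weaker averages of the spectrum. The former requires extra work at the last level, which the theorem of \cite{DLNR24} does not call for.

\smallskip\noindent
\textbf{Multigrid and row sampling.}
Formula \eqref{eq:recursion} is a W-cycle with polynomial stabilization, a device due to Axelsson and Vassilevski \cite{AV89}. Spielman and Teng \cite{ST14} likewise use fixed Chebyshev polynomials to keep a recursive Laplacian solver linear. Repeated halving of a set of rows appears in \cite{CLM15}. Lemma \ref{l:sampling} follows the standard analysis of the subsampled Hadamard transform \cite{AC09,Tro11}, applied to ridge leverage scores \cite{AM15}. We have not seen the reduction behind Theorem \ref{t:psd} elsewhere, although a matrix of the same form serves as an inner preconditioner in \cite{DMY25}.

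\section{Preliminaries}\label{s:prelim}

\textbf{Notation.} We write $\preceq$ for the Loewner order, $\|\cdot\|$ for the Euclidean or spectral norm, and $\|\x\|_\G=\sqrt{\x^\top\G\x}$. Recall that inversion reverses the order $\preceq$ on positive definite matrices.

\smallskip\noindent
\textbf{Computational model.} As in \cite{DLNR24}, arithmetic is exact. We fix any $\omega\in(2,3]$ such that $k\times k$ matrices can be multiplied in time $O(k^\omega)$. The value $\omega=2.371552$ is admissible \cite{WXXZ24} and gives $\frac1{\omega-1}>0.729$. A positive definite $k\times k$ matrix can be inverted in time $O(k^\omega)$ \cite{Str69}, so the \emph{direct solver} $(\A^\top\A)^{-1}\A^\top\bb$ takes time $O(n^\omega)$. For $\Y\in\R^{k\times n}$ with $k\le2n$, splitting $\Y$ into square blocks lets us form $\Y\Y^\top$ in time $O(nk^{\omega-1})$.

\begin{dfn}[Randomized Hadamard transform]\label{d:rht}
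Let $m$ be the power of two with $n\le m<2n$. Take the orthogonal $m\times m$ Walsh--Hadamard matrix, whose entries are $\pm1/\sqrt m$, and multiply its columns by independent uniform signs. The first $n$ columns form $\Q\in\R^{m\times n}$. Then $\Q^\top\Q=\I$, and $\Q\A$ can be computed in time $O(n^2\log n)$.
\end{dfn}

We use three textbook results. The second is stated for relative error $1/5$.

\begin{lem}[Hoeffding's inequality, \cite{Hoe63}]\label{l:hoeffding}
If $\xi_j$ are independent uniform signs and $\sum_j c_j^2=v>0$, then $\Pr\big((\sum_j\xi_jc_j)^2>2vL\big)\le2e^{-L}$ for every $L>0$.
\end{lem}

\begin{lem}[Matrix Chernoff, Theorem 1.1 in \cite{Tro12}]\label{l:chernoff}
Let $\X_1,\dots,\X_s$ be independent positive semidefinite $n\times n$ matrices with $\|\X_t\|\le R$ and $\sum_t\E[\X_t]=\I$. Then $\frac45\I\preceq\sum_t\X_t\preceq\frac65\I$ with probability at least $1-2ne^{-1/(75R)}$.
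\end{lem}

\begin{lem}[Preconditioned CG, see \cite{Gre97}]\label{l:cg}
Let $\G$ and $\N$ be positive definite, with $\alpha\N^{-1}\preceq\G\preceq\alpha\gamma\N^{-1}$ for some $\alpha>0$ and $\gamma\ge1$. Started from zero, CG for $\G\x=\cc$ with preconditioner $\N$ satisfies
\begin{align*}
\|\x_t-\x^*\|_\G\le2e^{-t/\sqrt\gamma}\,\|\x^*\|_\G,\qquad\text{where }\x^*=\G^{-1}\cc.
\end{align*}
Each step applies $\G$ and $\N$ to one vector and uses $O(n)$ further operations.
\end{lem}

\section{Main Algorithm and Preconditioning Guarantee}\label{s:algorithm}

Given $\ell$, we set
\begin{align}
L=\log_2(4m^3),\qquad
k=\text{the least power of two}\ \ge375L^2\ell,\qquad
\lambda_*=375L^2\,\bar\kappa_\ell^2\sigma_n^2.\label{eq:parameters}
\end{align}
Until Section \ref{s:completing}, we assume that $k\le m$. The \emph{levels} are the sizes $s=k,2k,4k,\dots,m$. Algorithm~\ref{alg:main} implements \eqref{eq:recursion} for the matrices $\K_s=\Y_s^\top\Y_s+\lambda\I$, without ever forming them.

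\begin{algorithm}[!ht]
\caption{Preconditioning by repeated halving}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input:} matrix $\A\in\R^{n\times n}$, size $k$, regularizer $\lambda>0$;
\State Compute $\Q\A$, and draw rows $\y_1^\top,\dots,\y_m^\top$ from it independently and uniformly;
\State Let $\Y_s\in\R^{s\times n}$ consist of the first $s$ draws;
\State $\W\leftarrow(\Y_k\Y_k^\top+\lambda\I)^{-1}$;
\State \Return the operator $\N:\vv\mapsto\textsc{Apply}(m,\vv)$;
\Statex
\Function{Apply}{$s,\vv$}\Comment{Computes $\N_s\vv$.}
\State \textbf{if} $s=k$ \textbf{then return} $\frac1\lambda(\vv-\Y_k^\top\W\Y_k\vv)$;\Comment{Woodbury identity for $\K_k^{-1}\vv$.}
\State $\uu\leftarrow\textsc{Apply}(s/2,\vv)$;
\State \Return $\frac19\big(10\,\uu-\textsc{Apply}(s/2,\ \Y_s^\top\Y_s\uu+\lambda\uu)\big)$;
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{t:precond}
Algorithm \ref{alg:main} runs in time $O(n^2\log n+nk^{\omega-1})$. It returns a symmetric linear operator $\N$ that can be applied to a vector in time $O(n^2\log n)$. If $\lambda\ge\lambda_*$, then with probability at least $1-1/n$,
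\begin{align}
\tfrac14(\A^\top\A+\lambda\I)\preceq\N^{-1}\preceq\tfrac54(\A^\top\A+\lambda\I).\label{eq:precond}
\end{align}
\end{thm}

The next two sections supply the probabilistic and the deterministic halves of the proof.

\section{Comparing Consecutive Levels via Matrix Chernoff}\label{s:sampling}

We show that every level is close to its expectation $\M_s:=\frac sm\A^\top\A+\lambda\I$. Since doubling $s$ at most doubles $\M_s$, this also compares the levels with each other.

\begin{lem}\label{l:sampling}
If $\lambda\ge\lambda_*$, then with probability at least $1-1/n$ every level $s$ satisfies
\begin{align}
\tfrac45\M_s\preceq\K_s\preceq\tfrac65\M_s.\label{eq:levels}
\end{align}
In that event, $\K_s\preceq\K_{2s}\preceq3\K_s$ for every level $s<m$.
\end{lem}

\begin{proof}
Let $\A=\U\Sig\V^\top$ be a singular value decomposition. Each entry of $\Q\U$ is a sum of independent signs whose squared coefficients add up to $1/m$. Note that $e^{-L}\le1/(4m^3)$. By Lemma \ref{l:hoeffding} and a union bound over at most $m^2$ entries, with probability at least $1-\frac1{2m}$ all squared entries of $\Q\U$ are at most $2L/m$. We fix such a $\Q$.

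Every row $\y^\top$ of $\Q\A$ has the form $\y=\V\Sig\uu$, where $\uu^\top$ is a row of $\Q\U$. For any level $s$,
\begin{align*}
\y^\top\M_s^{-1}\y=\sum_{i=1}^n\frac{u_i^2\,\sigma_i^2}{\frac sm\sigma_i^2+\lambda}
\le\frac{2L}m\Big(\frac{\ell m}s+\frac1\lambda\sum_{i>\ell}\sigma_i^2\Big)
\le2L\Big(\frac\ell k+\frac{\bar\kappa_\ell^2\sigma_n^2}{\lambda_*}\Big)\le\frac4{375L}.
\end{align*}
Here, we dropped $\lambda$ from the first $\ell$ denominators and $\frac sm\sigma_i^2$ from the others, and then used \eqref{eq:parameters}. Now consider the independent positive semidefinite matrices
\begin{align*}
\X_t=\M_s^{-1/2}\Big(\y_t\y_t^\top+\frac\lambda s\I\Big)\M_s^{-1/2},\qquad t=1,\dots,s.
\end{align*}
Their sum is $\M_s^{-1/2}\K_s\M_s^{-1/2}$, which has expectation $\I$ because $\E[\y_t\y_t^\top]=\frac1m\A^\top\A$. Also, $\|\X_t\|\le\frac4{375L}+\frac1s\le\frac1{75L}$, since $\M_s\succeq\lambda\I$ and $s\ge375L$. By Lemma \ref{l:chernoff}, the bound \eqref{eq:levels} fails at level $s$ with probability at most $2ne^{-L}\le\frac1{2m^2}$. There are at most $m$ levels, so the total failure probability is at most $\frac1{2m}+\frac1{2m}\le\frac1n$.

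Finally, $\K_s\preceq\K_{2s}$ because the samples are nested, and \eqref{eq:levels} gives
\[
\K_{2s}\preceq\tfrac65\M_{2s}\preceq\tfrac{12}5\M_s\preceq3\K_s.\qedhere
\]
\end{proof}

\section{Multilevel Analysis via a Quadratic Recursion}\label{s:recursion}

Next, we check that the quality of the approximate inverses does not degrade from level to level.

\begin{lem}\label{l:recursion}
Suppose that the positive definite matrices $\K_s$ satisfy $\K_s\preceq\K_{2s}\preceq3\K_s$ for every level $s<m$. Then the matrices $\N_s$ in \eqref{eq:recursion} satisfy $\K_s^{-1}\preceq\N_s\preceq3\K_s^{-1}$ at every level.
\end{lem}

\begin{proof}
The claim is immediate for $s=k$. If it holds for some $s<m$, then
\begin{align*}
\K_{2s}^{-1}\preceq\K_s^{-1}\preceq\N_s\preceq3\K_s^{-1}\preceq9\K_{2s}^{-1},
\end{align*}
so the symmetric matrix $\X=\K_{2s}^{1/2}\N_s\K_{2s}^{1/2}$ has its eigenvalues in $[1,9]$. By \eqref{eq:recursion},
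\begin{align*}
\K_{2s}^{1/2}\N_{2s}\K_{2s}^{1/2}=\tfrac19(10\X-\X^2).
\end{align*}
On $[1,9]$, the function $\frac19(10x-x^2)=\frac19\big(25-(x-5)^2\big)$ takes values in $[1,\frac{25}9]\subset[1,3]$. This is the claim for $2s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:precond}]
The setup consists of computing $\Q\A$ and $\W$, which takes time $O(n^2\log n+nk^{\omega-1})$. The operator $\N=\N_m$ is symmetric by induction on \eqref{eq:recursion}. The cost $T(s)$ of applying $\N_s$ satisfies $T(k)=O(kn)$ and $T(2s)\le2T(s)+O(sn)$, so $T(m)=O(n^2\log n)$.

In the event of Lemma \ref{l:sampling}, Lemma \ref{l:recursion} gives $\frac13\K_m\preceq\N^{-1}\preceq\K_m$. Combining this with \eqref{eq:levels}, we get $\frac4{15}\M_m\preceq\N^{-1}\preceq\frac65\M_m$. Since $\M_m=\A^\top\A+\lambda\I$, this implies \eqref{eq:precond}.
\end{proof}

\section{Completing the Proofs of Main Results}\label{s:completing}

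It remains to choose $\lambda$ and run CG. Although $\lambda_*$ is unknown, a short list of guesses suffices.

\begin{lem}\label{l:guess}
In time $O(n\ell^{\omega-1})$, we can deterministically compute $O(\log n)$ positive numbers such that, if $\bar\kappa_\ell\le n^2$, one of them lies in $[\lambda_*,2\lambda_*]$.
\end{lem}

\begin{proof}
Let $\B$ consist of the first $\ell+1$ rows of $\A$, and compute $\rho=1/\tr\big((\B\B^\top)^{-1}\big)$. By Cauchy interlacing, the smallest eigenvalue of $\B\B^\top$ lies in $[\sigma_n^2,\sigma_{\ell+1}^2]$, and hence $\sigma_n^2/n\le\rho\le\sigma_{\ell+1}^2$. If $\bar\kappa_\ell\le n^2$, it follows that
\begin{align*}
\rho/n\le\sigma_{\ell+1}^2/n\le\bar\kappa_\ell^2\sigma_n^2\le n^5\rho.
\end{align*}
So we may take the numbers $375L^2\cdot2^j\rho/n$ for $j=0,1,\dots,\lceil6\log_2n\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $k>m$, then $n=\tilde O(\ell)$ and the direct solver already takes time $\tilde O(n\ell^{\omega-1})$. Otherwise, for each guess $\lambda$ from Lemma \ref{l:guess}, we start a process that runs Algorithm~\ref{alg:main} and then CG on
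\begin{align*}
\G\x=\A^\top\bb,\qquad\G=\A^\top\A,
\end{align*}
with preconditioner $\N$. Before each CG step, the process tests whether $\|\A\x_t-\bb\|\le\epsilon\|\bb\|$ and stops if so. A process that would divide by zero is discarded. We interleave these processes with the direct solver and return the first answer found. The answer is therefore always valid, and the interleaving slows each process by a factor of $O(\log n)$.

If $\bar\kappa_\ell>n^2$, the direct solver needs only $O(n^3)=O(\sqrt{\bar\kappa_\ell}\,n^2)$ time. Otherwise, consider the process with $\lambda\in[\lambda_*,2\lambda_*]$, for which \eqref{eq:precond} holds with probability at least $1-1/n$. Since
\begin{align*}
\frac{\sigma_n^2}{\sigma_n^2+\lambda}\,(\A^\top\A+\lambda\I)\preceq\G\preceq\A^\top\A+\lambda\I,
\end{align*}
Lemma \ref{l:cg} applies with $\gamma=5(1+\lambda/\sigma_n^2)=O(\bar\kappa_\ell^2\log^2n)$. For $\x^*=\A^{-1}\bb$, we have $\|\x_t-\x^*\|_\G=\|\A\x_t-\bb\|$ and $\|\x^*\|_\G=\|\bb\|$, so the process stops after $O(\bar\kappa_\ell\log n\log1/\epsilon)$ steps. By Theorem~\ref{t:precond}, each step costs $O(n^2\log n)$ and the setup costs $\tilde O(n^2+n\ell^{\omega-1})$. This proves the first bound. The second follows because $\bar\kappa_\ell\le\kappa_\ell$, and $n\ell^{\omega-1}=O(n^2)$ when $\ell=O(n^{\frac1{\omega-1}})$.
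\end{proof}

For positive definite $\A$, only the system handed to CG changes.

\begin{proof}[Proof of Theorem \ref{t:psd}]
We use the same algorithm, except that each process sets $\theta=\sqrt\lambda$ and runs CG on the equivalent system
\begin{align*}
\G\x=(\A+\theta\I)\bb,\qquad\G=\A^2+\theta\A.
\end{align*}
As before, the direct solver covers the cases $k>m$ and $\bar\kappa_\ell>n^2$, so we may assume that $\bar\kappa_\ell\le n^2$, $\lambda\in[\lambda_*,2\lambda_*]$, and \eqref{eq:precond} holds. Let $r=1+\theta/\sigma_n=O(\bar\kappa_\ell\log n)$. Every eigenvalue $a\ge\sigma_n$ of $\A$ satisfies
\begin{align*}
\frac1r\le\frac a{a+\theta}\le\frac{a(a+\theta)}{a^2+\theta^2}\le2,
\end{align*}
because $\frac12(a+\theta)^2\le a^2+\theta^2\le(a+\theta)^2$. Hence $\frac1r(\A^2+\lambda\I)\preceq\G\preceq2(\A^2+\lambda\I)$, and Lemma \ref{l:cg} applies with $\gamma=10r$. Since also $\A^2\preceq\G\preceq r\A^2$, we obtain
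\begin{align*}
\|\A\x_t-\bb\|\le\|\x_t-\x^*\|_\G\le2e^{-t/\sqrt{10r}}\,\|\x^*\|_\G\le2\sqrt r\,e^{-t/\sqrt{10r}}\,\|\bb\|.
\end{align*}
As $\log r=O(\log n)$, the process stops after $\tilde O(\sqrt{\bar\kappa_\ell}\log1/\epsilon)$ steps. The setup and the cost per step are as in the previous proof.
\end{proof}

\section{Conclusions}

The running times of \cite{DLNR24} follow from one property of uniform sampling: after a Hadamard transform, halving the sample changes the regularized Gram matrix by a factor of at most three. A quadratic recursion turns this into a preconditioner that serves both general and positive definite systems. Our analysis assumes exact arithmetic, and the behavior of the recursion under rounding remains to be studied.

\begin{thebibliography}{DNRY25}

\bibitem[AC09]{AC09}
N.~Ailon and B.~Chazelle.
The fast Johnson--Lindenstrauss transform and approximate nearest neighbors.
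\emph{SIAM Journal on Computing}, 39(1):302--322, 2009.

\bibitem[AL86]{AL86}
O.~Axelsson and G.~Lindskog.
On the rate of convergence of the preconditioned conjugate gradient method.
\emph{Numerische Mathematik}, 48:499--523, 1986.

\bibitem[AM15]{AM15}
A.~Alaoui and M.~W. Mahoney.
Fast randomized kernel ridge regression with statistical guarantees.
\emph{Advances in Neural Information Processing Systems}, 28, 2015.

\bibitem[AV89]{AV89}
O.~Axelsson and P.~S. Vassilevski.
Algebraic multilevel preconditioning methods.~I.
\emph{Numerische Mathematik}, 56:157--177, 1989.

\bibitem[CLM+15]{CLM15}
M.~B. Cohen, Y.~T. Lee, C.~Musco, C.~Musco, R.~Peng, and A.~Sidford.
Uniform sampling for matrix approximation.
In \emph{Innovations in Theoretical Computer Science}, 2015.

\bibitem[DLNR24]{DLNR24}
M.~Derezi\'nski, D.~LeJeune, D.~Needell, and E.~Rebrova.
Fine-grained analysis and faster algorithms for iteratively solving linear systems.
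arXiv preprint, May 2024.

\bibitem[DMY25]{DMY25}
M.~Derezi\'nski, C.~Musco, and J.~Yang.
Faster linear systems and matrix norm approximation via multi-level sketched preconditioning.
In \emph{ACM-SIAM Symposium on Discrete Algorithms}, 2025. arXiv:2405.05865.

\bibitem[DNRY25]{DNRY25}
M.~Derezi\'nski, D.~Needell, E.~Rebrova, and J.~Yang.
Randomized Kaczmarz methods with beyond-Krylov convergence.
arXiv:2501.11673, 2025.

\bibitem[DS26]{DS26}
M.~Derezi\'nski and A.~Sidford.
Approaching optimality for solving dense linear systems with low-rank structure.
In \emph{ACM-SIAM Symposium on Discrete Algorithms}, pages 925--938, 2026. arXiv:2507.11724.

\bibitem[DY24]{DY24}
M.~Derezi\'nski and J.~Yang.
Solving dense linear systems faster than via preconditioning.
In \emph{ACM Symposium on Theory of Computing}, 2024.

\bibitem[Gre97]{Gre97}
A.~Greenbaum.
\emph{Iterative Methods for Solving Linear Systems}.
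SIAM, 1997.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem[ST14]{ST14}
D.~A. Spielman and S.-H. Teng.
Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems.
\emph{SIAM Journal on Matrix Analysis and Applications}, 35(3):835--885, 2014.

\bibitem[Str69]{Str69}
V.~Strassen.
Gaussian elimination is not optimal.
\emph{Numerische Mathematik}, 13(4):354--356, 1969.

\bibitem[Tro11]{Tro11}
J.~A. Tropp.
Improved analysis of the subsampled randomized Hadamard transform.
\emph{Advances in Adaptive Data Analysis}, 3(1--2):115--126, 2011.

\bibitem[Tro12]{Tro12}
J.~A. Tropp.
User-friendly tail bounds for sums of random matrices.
\emph{Foundations of Computational Mathematics}, 12(4):389--434, 2012.

\bibitem[WXXZ24]{WXXZ24}
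V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou.
New bounds for matrix multiplication: from alpha to omega.
In \emph{ACM-SIAM Symposium on Discrete Algorithms}, pages 3792--3835, 2024.

\end{thebibliography}
\end{document}
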